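\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\age}{age}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pmmu}{{\pmb\mu}}
\newcommand{\sC}{\mathsf C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sa}{\mathsf a}
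\newcommand{\level}{(\sC,\sL,\phi)}
\newcommand{\rr}{\ol{\mathcal R}_{g,\ell}}
\newcommand{\srr}{\ol{\mathsf R}_{g,\ell}}

\begin{document}

\title[Singularities of moduli of level curves]{Singularities of moduli of level curves\\ via automorphisms of least age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiodo and Farkas on the compactified moduli space of curves of genus $g\ge 4$ with a line bundle of order $\ell$. The theorem locates the singular points and the noncanonical points for all $\ell$, and lifts pluricanonical forms to a desingularisation for $\ell=1,2,3,4,6$. We examine only automorphisms of least age, which permute neither nodes nor components. The case analysis of Harris and Mumford is not used, and junior ghosts are excluded at all five levels by a single cut in the dual graph.
\end{abstract}

\maketitle

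An elliptic curve with a point of order $\ell$ has a counterpart in every genus: a \emph{level-$\ell$ curve}, that is, a curve with a line bundle of order $\ell$. The moduli space $\mathcal R_{g,\ell}$ of these objects is a finite cover of $\mathcal M_g$, and the twisted curves of Abramovich and Vistoli \cite{AV} provide a compactification $\rr$. Before computing the Kodaira dimension on this model, one has to know whether its singularities impose conditions on pluricanonical forms.

For $\ell=1$ this question goes back to Harris and Mumford \cite{HM}, and the answer is governed by \emph{elliptic tails}, the components of arithmetic genus $1$ attached to the rest of the curve at one node. For $g\ge4$, a point of $\ol{\mathcal M}_g$ is smooth exactly when its automorphism group is generated by elliptic tail involutions (ETIs). It is noncanonical exactly when some tail has automorphism group $\pmmu_6$.

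A twisted level curve may also have \emph{ghosts}, automorphisms which induce the identity on the underlying stable curve. Accordingly, Chiodo and Farkas \cite{CF} single out four loci in $\rr$:
\begin{align*}
N_\ell&=\{\text{the automorphism group is not generated by ghosts and ETIs}\},\\
H_\ell&=\{\text{there is a nontrivial ghost}\},\\
T_\ell&=\{\text{the line bundle is trivial on some elliptic tail with automorphism group }\pmmu_6\},\\
J_\ell&=\{\text{there is a junior ghost}\}.
\end{align*}
Here \emph{junior} means that the age on the deformation space lies strictly between $0$ and $1$. They prove the following.

\begin{maintheorem}[\cite{CF}]
For $g\ge4$ and $\ell\ge1$, the singular locus and the locus of noncanonical singularities of $\rr$ are
$$\Sing(\rr)=N_\ell\cup H_\ell,\qquad \Sing_{\mathrm{nc}}(\rr)=T_\ell\cup J_\ell.$$
The levels for which $J_\ell=\varnothing$ are exactly $\ell=1,2,3,4,6$. At these levels, every desingularisation $\widehat{\mathcal R}_{g,\ell}\to\rr$ induces isomorphisms
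$$\Gamma\bigl((\rr)^{\mathrm{reg}},K^{\otimes q}\bigr)\cong\Gamma\bigl(\widehat{\mathcal R}_{g,\ell},K^{\otimes q}\bigr)\qquad(q\ge0).$$
\end{maintheorem}

The case $\ell=2$ is due to Farkas and Ludwig \cite{FL}, after Ludwig's work on spin curves \cite{Lu}. Galeotti \cite{Ga} has described the singularities for roots of powers of the canonical bundle. In \cite{Lu,FL,CF}, and in de Preter's recent study of $\ol{\mathcal M}_{3,n}$ \cite{dP}, the noncanonical locus is found by the method of \cite{HM}. One lists the automorphisms of small age of smooth curves, smooths as many nodes as possible, and goes through the ways in which the remaining nodes and components can be permuted and assembled. (For smooth curves, Farkas \cite[Prop.~3.1]{Fa} has recently derived an age estimate from Wiman's bound.)

We prove the whole theorem, including the case $\ell=1$, without any of these steps. The proof has three ingredients.

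The first is to look only at an automorphism of \emph{least} age. If one of its weights were at least $1/2$, its square would be younger (Lemma \ref{lem:infant}). So all its weights are below $1/2$, and this forbids permutations of nodes and components. Multiplying $1$-forms then shows that it is trivial on every component other than an elliptic tail. In toric terms Lemma \ref{lem:infant} is the familiar reflection of a vertex of a simplex through a lattice point, and we claim no novelty for the lemma itself. Combining products of $1$-forms with the integrality of $H^1$ is in the spirit of Tai's work on $\mathcal A_g$ \cite{Ta}.

The second is that $1,2,3,4,6$ are the integers whose only units are $\pm1$. At these levels a junior ghost would be the coboundary of a real function on the dual graph, and the cut around the maximum of this function gives a contradiction. This replaces the tables and the level-by-level study of circuits in \cite{CF}. At the other levels we use the examples of Tashvighi \cite{Tas}.

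The third is that global pluricanonical forms vanish to high order along the divisor of elliptic tails with trivial line bundle. The idea of using this in place of the explicit construction of \cite{HM} appears in \cite{dP}, for $\ol{\mathcal M}_{3,n}$, where it is combined with a refined age criterion. We add one variable to the deformation space, so that the ordinary criterion and the automorphisms of least age suffice.

No result of \cite{CF} is used. Besides textbook facts on curves and on $\ol{\mathcal M}_g$, we quote only the deformation theory of twisted curves (Fact \ref{fact:def}) and the two standard criteria for quotient singularities (Facts \ref{fact:smooth} and \ref{fact:rsbt}).

\medskip
\paragraph{\textbf{Structure of the paper.}}
Section \ref{sect:level} recalls level curves and their dual graphs. Section \ref{sect:sing} proves the four assertions of the theorem, as Theorems \ref{thm:sing}, \ref{thm:ghosts}, \ref{thm:nc} and Corollary \ref{cor:forms}.

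\section{Twisted level curves}\label{sect:level}

We work over $\CC$, which covers all algebraically closed fields of characteristic zero. (The moduli stack is set up in \cite{CF} whenever $\ell$ is invertible, but the proof of the theorem there rests on the characteristic zero results of \cite{HM,Pr}. We make no claim in positive characteristic.) We write $\xi_r=\exp(2\pi i/r)$.

\subsection{The moduli stack}
A \emph{twisted curve} $\sC$ is a Deligne--Mumford stack whose coarse space is a stable curve $C$ and which agrees with $C$ away from the nodes. At a node it has the form $[\{xy=0\}/\pmmu_r]$, and the total space of a line bundle $\sL$, with fibre coordinate $z$, is the quotient by
\begin{equation}\label{eq:local}
\zeta\cdot(z,x,y)=(\zeta^mz,\zeta x,\zeta^{-1}y),\qquad\zeta\in\pmmu_r,
\end{equation}
for some $m\in\ZZ/r$. A \emph{level-$\ell$ curve} $\level$ consists of a twisted curve, a line bundle $\sL$ of order exactly $\ell$ with $\gcd(m,r)=1$ at every node, and an isomorphism $\phi\colon\sL^{\otimes\ell}\to\mathcal O$. Each $r$ then divides $\ell$. Level-$\ell$ curves of genus $g$ form a smooth proper Deligne--Mumford stack $\srr$ \cite{AV,ACV}, with coarse space $\rr$.

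\subsection{Dual graphs and local indices}
Let $V$ and $E$ be the sets of vertices and edges of the dual graph of $C$; we identify edges with nodes. For $v\in V$, let $X_v$ be the normalisation of the corresponding component, and $D_v\subset X_v$ the set of points lying over nodes.

An edge $e$ carries the indices $r_e$ and $m_e$ of \eqref{eq:local}. To define $m_e$ we orient $e$, from its tail $e_-$ to its head $e_+$, and let $x$ be the coordinate on the branch at the head. Reversing the orientation changes the sign of $m_e$.

\begin{lemma}\label{lem:cut}
Let $W\subseteq V$, and let $F$ be the set of edges joining $V\setminus W$ to $W$, oriented towards $W$. Then $\sum_{e\in F}m_e/r_e\in\ZZ$. In particular $r_e=1$ at every separating node.
\end{lemma}

\begin{proof}
The equation $\phi(z^{\ell})=1$ defines a $\pmmu_\ell$-torsor on each $X_v\setminus D_v$. By \eqref{eq:local}, its monodromy around the puncture at the head of $e$ is $\exp(-2\pi i\,m_e/r_e)$. The product of the monodromies around the points of $D_v$ is $1$. Multiply these relations over $v\in W$: the two ends of an edge inside $W$ cancel.
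\end{proof}

\begin{remark}\label{rem:existence}
Conversely, take $\pmmu_\ell$-torsors on the curves $X_v\setminus D_v$ with inverse monodromies at the two branches of each node, and let $r_e$ be the order of these monodromies. The torsors become trivial on the $r_e$-fold covers of the two punctured branches, so they can be glued as in \eqref{eq:local}. If one of them is connected, the resulting line bundle has order $\ell$ and we obtain a level-$\ell$ curve.
\end{remark}

\section{The singularities of the compactified moduli space}\label{sect:sing}

From now on $g\ge4$. We fix a level curve $\level$ and set
$$G=\{\sa\in\Aut(\sC)\mid\sa^*\sL\cong\sL\}.$$
This is the automorphism group of $\level$ modulo the scalars $\pmmu_\ell$, which act trivially on deformations. We write $a$ for the automorphism of $C$ induced by $\sa$. A \emph{ghost} is an element $\sa\in G$ with $a=\id$.

\subsection{Deformations and automorphisms}

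\begin{fact}[{\cite[\S3 and Prop.~7.1.1]{ACV}, \cite{Ol}}]\label{fact:def}
The deformation space of $\level$ is $\Def(\sC)$, and the local picture of $\rr$ is $\Def(\sC)/G$. Let $xy=\tau_e$ be the equation of the universal curve at the node $e$. The functions $\tau_e$ are part of a system of coordinates in which the natural map $\Def(\sC)\to\Def(C)$ is $t_e=\tau_e^{r_e}$, and the identity in the other coordinates.

The automorphisms of $\sC$ inducing the identity on $C$ form the group $\prod_{e}\pmmu_{r_e}$. The element $(\zeta_e)$ is given by $(x,y)\mapsto(\zeta_ex,y)$ at the node $e$. It multiplies $\tau_e$ by $\zeta_e$ and fixes the other coordinates.
\end{fact}

The locus where all $\tau_e$ vanish parametrises deformations of the pairs $(X_v,D_v)$. Its cotangent space is the sum of the spaces
$$Q_v=H^0\bigl(X_v,K^{\otimes2}(D_v)\bigr),\qquad\dim Q_v=3g(X_v)-3+\#D_v.$$
The finite group $\Aut(\sC)$ permutes the divisors $\{\tau_e=0\}$. Averaging the coordinates over this group, we identify $\Def(\sC)$ with the germ of a linear representation $U$ such that
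\begin{equation}\label{eq:U}
U^\vee=\bigoplus\nolimits_{e\in E}\CC\tau_e\ \oplus\ \bigoplus\nolimits_{v\in V}Q_v.
\end{equation}
Automorphisms act by pullback, and permute the summands as they permute nodes and components. When $r_e=1$, the line $\CC\tau_e$ is the tensor product of the cotangent lines to the two branches.

Let $Z$ be an elliptic tail attached at the node $n$, so that $r_n=1$. An automorphism of $(Z,n)$ is determined by its eigenvalue $\zeta$ on the cotangent line at $n$. If $Z$ is smooth, these eigenvalues form the group $\pmmu_2$, $\pmmu_4$ or $\pmmu_6$, and the summand $Q_Z$ is a line with eigenvalue $\zeta^2$. If $Z$ is nodal, then $\zeta=\pm1$ and $Q_Z=0$.

The \emph{ETI} of $Z$ is the automorphism of $\sC$ which is the identity off $Z$ and the involution $\zeta=-1$ on $Z$, lifted as $(x,y)\mapsto(y,x)$ at the node of $Z$ if there is one. It changes the sign of $\tau_n$ and is trivial on the other summands of \eqref{eq:U}. It need not belong to $G$.

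\subsection{Ghosts and the dual graph}
We write an element of $\prod_e\pmmu_{r_e}$ as
$$\zeta_e=\exp(2\pi i\alpha_e),\qquad\alpha_e\in\tfrac1{r_e}\ZZ,\quad0\le\alpha_e<1.$$
The following criterion goes back to Chiodo \cite{Ch}; we include a proof.

\begin{lemma}\label{lem:ghost}
The element $\sa=(\zeta_e)$ is a ghost if and only if $\sum_{e\in K}m_e\alpha_e\in\ZZ$ for every circuit $K$ of the dual graph (loops included), the edges being oriented along $K$.
\end{lemma}

\begin{proof}
An isomorphism $\sa^*\sL\cong\sL$ is a fibrewise linear lift of $\sa$ to $\sL$. Away from the nodes $\sa$ is the identity, so a lift is multiplication by an invertible function $c$. On the $x$-branch at $e$, the points $(cz,x)$ and $(\zeta_e^{m_e}cz,\zeta_ex)$ are identified by \eqref{eq:local}. Hence, over $(x,y)\mapsto(\zeta_ex,y)$, the lift multiplies $z$ by $\zeta_e^{m_e}c$ on the $x$-branch and by $c$ on the $y$-branch. It extends across the node if and only if these two functions extend with the same nonzero value. In that case $c$ is a constant $c_v$ on each $X_v$. So a lift exists if and only if the equations $c_{e_-}=\zeta_e^{m_e}c_{e_+}$ have a solution in $(\CC^*)^V$, that is, if and only if $\prod_{e\in K}\zeta_e^{m_e}=1$ for all circuits $K$.
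\end{proof}

\subsection{The singular locus}
A \emph{quasireflection} is a linear map of finite order whose fixed space is a hyperplane.

\begin{fact}[Chevalley, Shephard--Todd; see \cite{Pr}]\label{fact:smooth}
The quotient of a vector space by a finite linear group is smooth at the origin if and only if the group is generated by quasireflections.
\end{fact}

\begin{proposition}\label{pro:qr}
The group $G$ acts faithfully on $U$, and its quasireflections are the ETIs it contains.
\end{proposition}

\begin{proof}
Suppose that $\sa\in G$ fixes a hyperplane pointwise. If $\sa$ is a ghost, then $\alpha_e\neq0$ for at most one edge. By Lemma \ref{lem:ghost} such an edge lies on no circuit, so it is separating and $r_e=1$. Hence $\sa=\id$.

If $a\ne\id$, then $a$ fixes a hypersurface of $\Def(C)$ and extends to a nontrivial automorphism of each curve over it. We use two classical facts, valid for $g\ge4$ \cite[Ch.~XII, \S2]{ACG}. Smooth curves with nontrivial automorphisms depend on at most $2g-1<3g-4$ moduli. A general curve in a boundary divisor has no nontrivial automorphism, except for the involution of its elliptic tail if it has one. So the hypersurface is $\{t_n=0\}$, where $n$ attaches an elliptic tail, and $a$ is the involution of this tail. Then $\sa$ and the ETI differ by an element of $\prod_e\pmmu_{r_e}$ which is trivial on $\{\tau_n=0\}$. As $r_n=1$, they are equal.
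\end{proof}

Let $R\subseteq G$ be the normal subgroup generated by the ETIs lying in $G$.

\begin{theorem}\label{thm:sing}
We have $\Sing(\rr)=N_\ell\cup H_\ell$.
\end{theorem}

\begin{proof}
The point $\level$ is smooth if and only if $G=R$. Since $R$ contains no nontrivial ghost, this holds if and only if $G$ is generated by $R$ and the ghosts, and all ghosts are trivial.
\end{proof}

\subsection{The noncanonical locus}

\subsubsection{Automorphisms of least age}
Write the eigenvalues of a linear map of finite order as $\exp(2\pi iw_j)$ with $0\le w_j<1$. The $w_j$ are its \emph{weights}, and their sum is its \emph{age}. They can be read equally well from the pullback action on linear functions. The map is \emph{junior} if its age lies strictly between $0$ and $1$.

\begin{fact}[Reid--Shepherd-Barron--Tai criterion \cite{Re,Ta}]\label{fact:rsbt}
The quotient of a vector space by a finite linear group without quasireflections is canonical at the origin if and only if the group has no junior element.
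\end{fact}

\begin{definition}
An \emph{infant} is a junior element all of whose weights are less than $1/2$.
\end{definition}

\begin{lemma}\label{lem:infant}
If a finite linear group without quasireflections contains a junior element, then it contains an infant.
\end{lemma}

\begin{proof}
Let $\gamma$ be a junior element of least age. If it had a weight $\ge1/2$, we would get
$$\age(\gamma^2)\le2\age(\gamma)-1<\age(\gamma),$$
and so $\gamma^2=1$. But a junior involution is a quasireflection.
\end{proof}

We apply this to the action of $\ol G=G/R$ on $\ol U=U/R$. The space $\ol U$ is again a linear representation. Its dual is obtained from \eqref{eq:U} on replacing $\tau_e$ by
$$\ol\tau_e=\begin{cases}\tau_e^2&\text{if $e$ attaches an elliptic tail whose ETI lies in $G$,}\\ \tau_e&\text{otherwise.}\end{cases}$$
The action of $\ol G$ is faithful and without quasireflections. Indeed, if $\sa$ fixes a hyperplane of $\ol U$ pointwise, then its preimage in $U$ is covered by the fixed spaces of the elements of $\sa R$. One of these spaces has codimension at most $1$, so $\sa\in R$.

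Unless otherwise stated, ages are computed on $\ol U$. The age of a ghost is $\sum_e\alpha_e$, on $\ol U$ as on $U$, because $\alpha_e=0$ at separating nodes.

\subsubsection{Junior ghosts}

\begin{example}[cf.~\cite{Tas}]\label{exa:junior}
Suppose that $\ell$ is divisible by an integer $d$ in the following table.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
d&(m_e/r_e)&(\alpha_e)&\sum\alpha_e\\ \hline
\text{odd},\ \ge5&(\frac1d,\frac1d,\frac{-2}d)&(\frac1d,\frac1d,\frac{d-1}{2d})&\frac{d+3}{2d}\\
8&(\frac18,\frac58,\frac14)&(\frac14,\frac14,\frac14)&\frac34\\
12&(\frac1{12},\frac7{12},\frac16,\frac16)&(\frac16,\frac16,\frac16,\frac16)&\frac23
\end{array}$$
Let $k\in\{3,4\}$ be the length of the lists. Join $\PP^1$ to a smooth curve $X$ of genus $g+1-k\ge1$ at $k$ nodes, all oriented towards $X$. Since $\sum m_e/r_e\in\ZZ$, both punctured components carry $\pmmu_\ell$-torsors with the required local monodromies. Since $X$ has positive genus, the torsor on it can be chosen connected. Remark \ref{rem:existence} gives a level-$\ell$ curve of genus $g$ with these indices. In each row $m_e\alpha_e$ is independent of $e$ modulo $\ZZ$. By Lemma \ref{lem:ghost}, $(\alpha_e)$ is a ghost, and it is junior.
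\end{example}

\begin{theorem}\label{thm:ghosts}
The locus $J_\ell$ is empty if and only if $\ell\in\{1,2,3,4,6\}$.
\end{theorem}

\begin{proof}
Any other $\ell$ is divisible by $8$, by $12$ or by an odd integer $\ge5$, so Example \ref{exa:junior} applies.

Let $\ell\in\{1,2,3,4,6\}$. The only units modulo $r_e$ are $\pm1$, so we can orient every edge so that $m_e=1$. Suppose that $(\alpha_e)$ is a junior ghost. Along any circuit, the signed sum $\sum\pm\alpha_e$ is an integer by Lemma \ref{lem:ghost}. Its absolute value is less than $1$, so it vanishes. Hence there is a nonconstant function $\psi\colon V\to\mathbb R$ with
$$\alpha_e=\psi(e_+)-\psi(e_-)\qquad\text{for all }e.$$
Let $W$ be the set of vertices where $\psi$ is maximal, and $F\ne\varnothing$ the set of edges between $W$ and its complement. As $\alpha_e\ge0$, each $e\in F$ points towards $W$ and has $\alpha_e>0$, whence $\alpha_e\ge1/r_e$. Therefore
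$$1>\sum\nolimits_{e\in F}\alpha_e\ge\sum\nolimits_{e\in F}\frac1{r_e}>0.$$
The last sum is an integer by Lemma \ref{lem:cut}, a contradiction.
\end{proof}

\subsubsection{Smooth pointed curves}
The next lemma takes the place of the lists in \cite{HM}.

\begin{lemma}\label{lem:component}
Let $X$ be a smooth connected projective curve of genus $h$, and $D\subset X$ a finite set with $2h-2+\#D>0$. Let $\sigma\ne\id$ be an automorphism of $X$ such that $D$ consists of $f$ fixed points and $s$ orbits of length two. Suppose that the weights of $\sigma$ on $Q=H^0(X,K^{\otimes2}(D))$ are all less than $1/2$ and have sum less than $1$. Then $h+s+f\le2$.
\end{lemma}

\begin{proof}
Suppose first that $\sigma^2=\id$. The weight $1/2$ is excluded, so $\sigma$ acts trivially on $Q$. Let $h'$ be the genus of $X/\sigma$, and $b=2h+2-4h'$ the number of branch points. The invariant elements of $Q$ are the quadratic differentials on $X/\sigma$ with at most simple poles at the branch points and at the images of the $s$ orbits. Thus
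$$3h'-3+b+s=3h-3+2s+f,$$
which says that $h+s+f=2-h'$.

Suppose now that $\sigma^2\ne\id$. We show that $h=\#D=1$. The automorphism $\sigma$ has finite order, so $H^0(X,K)$ has a basis of eigenforms $\omega_1,\dots,\omega_h$. Since $\omega_j^2\in Q$ has weight less than $1/2$, the eigenvalue of $\omega_j$ is
$$\epsilon_j\exp(2\pi iu_j),\qquad\epsilon_j=\pm1,\quad0\le u_j<1/4.$$
If $\epsilon_j\neq\epsilon_k$, then $\omega_j\omega_k$ has weight $1/2+u_j+u_k$. So all $\epsilon_j$ have a common value $\epsilon$. The endomorphism $\epsilon(\sigma^*+(\sigma^*)^{-1})-1$ of $H^1(X,\ZZ)$ has eigenvalues $2\cos(2\pi u_j)-1\in(-1,1]$. The product of its nonzero eigenvalues is a nonzero integer, so they all equal $1$. Hence each $u_j$ is $0$ or $1/6$. Moreover, at most one equals $1/6$: otherwise we get three independent elements $\omega_j^2,\omega_j\omega_k,\omega_k^2$ of weight $1/3$.

By the Lefschetz formula, a nontrivial power $\rho$ of $\sigma$ has exactly $2-\operatorname{tr}(\rho^*|H^1)$ fixed points. Even powers fix the $\#D>2-2h$ points of $D$, so an even power which is trivial on $H^1$ is the identity. It follows that exactly one $u_j$, say $u_1$, equals $1/6$, and that $\sigma^2$ has order $3$ and $5-2h$ fixed points. A cyclic cover cannot have exactly one branch point, so $h=1$, and $D\neq\varnothing$.

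Finally, assume $\#D\ge2$. If $\epsilon=-1$, then $\sigma$ has order $3$ and fixes two points $p,p'\in D$. If $\epsilon=1$, then $\sigma$ has only one fixed point, so it exchanges two points $p,p'\in D$. In both cases residues show that $H^0(X,K(p+p'))$ contains an eigenform $\eta$ with eigenvalue $-\epsilon$. Then $\omega_1\eta\in Q$ has eigenvalue $-\xi_6$, of weight $2/3$. This is excluded.
\end{proof}

\subsubsection{Infant automorphisms of level curves}
A \emph{T-tail} is an elliptic tail $(Z,n)$ with automorphism group $\pmmu_6$ on which $\sL$ is trivial. Thus $T_\ell$ is the locus of level curves with a T-tail. All automorphisms of a T-tail, extended by the identity, lie in $G$, because a line bundle is determined by its restrictions to the two sides of $n$. In particular $\ol\tau_n=\tau_n^2$.

\begin{proposition}\label{pro:infant}
Let $\sa\in G$ be an infant on $\ol U$. After multiplying $\sa$ by an element of $R$, one of the following holds.
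\begin{enumerate}[\rm(i)]
\item $\sa$ is a junior ghost.
\item $a$ is the identity outside one T-tail $(Z,n)$, and $\sa$ has weight $1/3$ on both $\ol\tau_n$ and $Q_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $a$ preserves every node and every component.} If $\sa$ permuted $k\ge2$ nonzero summands of $\ol U^\vee$ cyclically, its eigenvalues on their sum would be stable under multiplication by $\pmmu_k$. One of them would have weight at least $1-1/k\ge1/2$. So $a$ fixes every node and preserves every component with $Q_v\ne0$.

Suppose that $a(Z)=Z'\neq Z$ for some component $Z$. As nodes are fixed, a node lies on $Z$ if and only if it lies on $Z'$. Hence $Z$ and $Z'$ are smooth and $C=Z\cup Z'$. Since $Q_Z=0$, they are rational curves meeting at three points. This gives $g=2$, a contradiction.

\smallskip
\emph{Step 2: $a$ is the identity outside the elliptic tails.} Let $Z$ be a component on which $a$ is nontrivial, with pointed normalisation $(X,D)$. By Step 1, each point of $D$ is fixed or is exchanged with the other branch of the same node. Lemma \ref{lem:component} gives $h+s+f\le2$. If $f=0$, then $C=Z$ has genus $h+s\le2$, which is excluded. So $f\ge1$, and the stability condition $2(h+s)+f>2$ forces $f=h+s=1$. Thus $Z$ is an elliptic tail.

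\smallskip
\emph{Step 3: the action on the tails.} Let $(Z,n)$ be an elliptic tail, and $\zeta$ the eigenvalue of $a$ on its cotangent line at $n$. The other component through $n$ is not a tail, as $g>2$, so $\sa^*\tau_n=\zeta\tau_n$. If $\zeta^2\ne1$, then $\zeta^2\in\{-1,\xi_3,\xi_3^2\}$ is the eigenvalue on $Q_Z$, so it equals $\xi_3$. Hence $\zeta\in\{\pm1,\pm\xi_6\}$.

The values $-1$ and $-\xi_6$ have weights $1/2$ and $2/3$. They can occur only if $\ol\tau_n=\tau_n^2$, that is, if the ETI of $Z$ lies in $R$; in that case we multiply $\sa$ by it. We may therefore assume $\zeta\in\{1,\xi_6\}$ on every tail.

If $\zeta=1$ on every tail, we are in case (i). If $\zeta=\xi_6$ on $Z$, then $\sL|_Z\in\Pic^0(Z)$ is fixed by an automorphism of order $6$ of this elliptic curve, so it is trivial. Thus $Z$ is a T-tail, and the weights on $\ol\tau_n=\tau_n^2$ and on $Q_Z$ are both $1/3$. Since $\age(\sa)<1$, there is only one such tail, and we are in case (ii).
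\end{proof}

\begin{theorem}\label{thm:nc}
We have $\Sing_{\mathrm{nc}}(\rr)=T_\ell\cup J_\ell$.
\end{theorem}

\begin{proof}
By Fact \ref{fact:rsbt}, the point $\level$ is noncanonical if and only if $\ol G$ has a junior element. This holds on $J_\ell$ by definition. It holds on $T_\ell$ because the automorphism $\zeta=\xi_6$ of a T-tail has age $1/3+1/3$. Conversely, if $\ol G$ has a junior element, it has an infant by Lemma \ref{lem:infant}, and Proposition \ref{pro:infant} places the point in $J_\ell\cup T_\ell$.
\end{proof}

\subsubsection{Pluricanonical forms}
Consider the level curves with two smooth components $Z$ and $C'$, of genera $1$ and $g-1$, such that $\sL|_Z$ is trivial. Let $\Delta\subset\srr$ be the closure of this locus. The following test curve computation is standard; compare \cite[Prop.~1.5]{dP}.

\begin{lemma}\label{lem:vanishing}
Every section of $K^{\otimes q}$ on the stack $\srr$ vanishes to order at least $9q$ along $\Delta$.
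\end{lemma}

\begin{proof}
Suppose that a section vanishes to order exactly $k$ along a component of $\Delta$. On that component it induces a section of $K^{\otimes q}(-k\Delta)$ which is nonzero at a general point $Z\cup C'$. Move $Z$ in a general pencil of plane cubics, attached to $C'$ at a base point. Keep the level structure fixed on $C'$ and trivial on the cubics. This gives a map $\PP^1\to\Delta$ through the chosen point.

All $r_e$ equal $1$ on this family. So, along it, the map to the stack $\ol{\mathsf M}_g$ of stable curves is \'etale, and $\Delta$ is smooth and is the pullback of $\delta_1$. The canonical class of $\ol{\mathsf M}_g$ is $13\lambda-2\sum_j\delta_j$ \cite[\S2]{HM}. On the pencil, $\lambda,\delta_0,\delta_1$ have degrees $1,12,-1$ and the other $\delta_j$ have degree $0$ \cite[\S3.F]{HMo}. Hence $K^{\otimes q}(-k\Delta)$ has degree $-9q+k$ on $\PP^1$. It has a nonzero section there, so $k\ge9q$.
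\end{proof}

\begin{corollary}\label{cor:forms}
Let $\ell\in\{1,2,3,4,6\}$ and $q\ge0$. Every $q$-canonical form on $(\rr)^{\mathrm{reg}}$ extends holomorphically to every desingularisation of $\rr$.
\end{corollary}

\begin{proof}
Let $\omega$ be such a form. Its pullback to the smooth stack $\srr$ is defined outside codimension $2$, hence everywhere, so Lemma \ref{lem:vanishing} applies to it. It remains to argue near the origin of a local picture $Y=\ol U/\ol G$.

Let $P$ be the product of the coordinates $\ol\tau_n$ over the nodes $n$ attaching T-tails, with $P=1$ if there are none. The group $\ol G$ acts on $P$ by a character. Write the pullback of $\omega$ to $\ol U$ as $A\,\Omega^{\otimes q}$, where $A$ is holomorphic and $\Omega$ is a constant volume form. For each of these nodes, the hyperplane $\{\tau_n=0\}\subset U$ maps into $\Delta$, since an $\ell$-torsion line bundle which is trivial on the tail stays trivial when the tail deforms. As $d\ol\tau_n=2\tau_nd\tau_n$, Lemma \ref{lem:vanishing} gives $2\operatorname{ord}_{\ol\tau_n}(A)+q\ge9q$. In particular, $P^q$ divides $A$.

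Let $\ol G$ act on a new variable $u$ by the same character as on $P$. We claim that
$$Y'=(\ol U\times\CC_u)/\ol G$$
has canonical singularities. The action has no quasireflections, so otherwise Fact \ref{fact:rsbt} and Lemma \ref{lem:infant} give an infant on $\ol U\times\CC_u$. It is also an infant on $\ol U$. By Theorem \ref{thm:ghosts}, it falls under case (ii) of Proposition \ref{pro:infant}. It then has weight $1/3$ on $\ol\tau_n$ and fixes the other factors of $P$. So it has weight $1/3$ on each of $\ol\tau_n$, $Q_Z$ and $u$, and is not junior. This proves the claim.

The form
$$\omega'=AP^{-q}\,(\Omega\wedge du)^{\otimes q}$$
is holomorphic and invariant. It descends to the smooth locus of $Y'$ and, by the claim, is holomorphic on a resolution $\widehat{Y}'$. Now let $\widehat Y\to Y$ be any desingularisation, and let $w$ be a variable on which $\ol G$ acts trivially. The substitution $u=Pw$ is equivariant, so it defines bimeromorphic holomorphic maps
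$$\widehat Y\times\CC_w\longrightarrow Y\times\CC_w\longrightarrow Y'.$$
The composite lifts to $\widehat{Y}'$ outside codimension $2$, because its source is smooth and $\widehat{Y}'\to Y'$ is proper. Hence the pullback of $\omega'$ to $\widehat Y\times\CC_w$ is holomorphic. Since $\Omega\wedge du=P\,\Omega\wedge dw$, this pullback is $\omega\otimes(dw)^{\otimes q}$. So $\omega$ is holomorphic on $\widehat Y$.
\end{proof}

Extension is inverse to restriction, so we obtain the isomorphisms stated in the introduction.

\end{document}
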